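\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Div}{\nabla\cdot}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ud}{u_\delta}

\title{On a short proof of existence and uniqueness\\ for a vorticity seeding model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-dimensional Navier--Stokes equations with a Navier friction law and a prescribed, time-dependent normal flux. Berselli and Romito proved existence and uniqueness of weak solutions when the flux has slightly more than half a derivative in time. We give a short proof of their theorem, based on a single energy estimate. The flux is carried by a potential flow, and the convective term is written in rotational form. The flux is never differentiated in time, and the proof identifies exactly the fluxes for which a weak solution exists. The same estimate gives their rate of convergence to the no-slip solution, and a better rate if the initial velocity vanishes on the boundary.
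\end{abstract}

\section{Introduction}
This paper deals with a viscous incompressible fluid that may both slide along the boundary and cross it. Let $\Omega\subset\R^2$ be a bounded connected open set with boundary $\Gamma$ of class $C^{1,1}$, outer unit normal $n$ and unit tangent $\tau$. For $0<T<\infty$ we study the system
\begin{equation}\label{model}
\begin{cases}
\partial_t u-\Div\D(u)+(u\cdot\nabla)u+\nabla p=f&\text{in }\Omega\times(0,T)\\
\Div u=0&\text{in }\Omega\times(0,T)\\
u\cdot n=\delta^\alpha g&\text{on }\Gamma\times(0,T)\\
u\cdot\tau+\delta\,n\cdot\D(u)\cdot\tau=0&\text{on }\Gamma\times(0,T)\\
u(\cdot,0)=u_0&\text{in }\Omega,
\end{cases}
\end{equation}
where $\D(u)=\frac12(\nabla u+\nabla u^{T})$, $\delta>0$ and $\alpha\in\R$. This is the \emph{vorticity seeding model}, proposed by Layton for Large Eddy Simulation and analysed by Berselli and Romito~\cite{BR}. The parameter $\delta$ is the width of the filter. The flux $g$ stands for fast fluctuations near the wall, so one wants to assume as little as possible about its dependence on time.

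\subsection{Permeable walls and liftings of the flux}
For $g=0$ the classical theory applies with few changes, see Kelliher~\cite{Kel}. For $g\ne0$ one subtracts a field that carries the flux, and the time derivative of this field enters the equation. The main theorem of~\cite{BR} overcomes this difficulty for $g\in H^{\frac12+\ep}(0,T;H^{\frac12}(\Gamma))$. Its proof solves three problems in turn: a stationary Stokes system with slip, an evolutionary Stokes system, and a perturbed Navier--Stokes system. The second requires a double approximation and Fourier estimates of fractional time derivatives.

The argument closest to ours is that of Chemetov and Cipriano~\cite[\S4--5]{CC}, who lift the flux by the gradient of a harmonic function and apply the Galerkin method. They estimate both the time derivative of the lifting and a boundary integral produced by the convective term. Accordingly they assume $g\in H^1(0,T;H^{-\frac12}(\Gamma))\cap L^2(0,T;W^{1-\frac1q,q}(\Gamma))$ with $q>2$, which does not cover the theorem of~\cite{BR}.

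We use the same lifting, and observe that neither term has to be estimated. The first is a gradient and belongs to the pressure. This fact underlies Serrin's example of solutions that are rough in time~\cite{Ser}, and also Raymond's treatment of non-homogeneous Dirichlet data~\cite{Ray}, where the gradient part of the velocity solves a quasi-stationary problem. The second term does not appear if the convective term is written in Lamb's rotational form. What remains is one energy estimate, to which we apply the compactness argument of Hopf~\cite{Hopf} and the uniqueness argument of Lions and Prodi~\cite{LP}. Thus existence and uniqueness need no auxiliary Stokes problem and no fractional derivative in time, and the only regularity theorem they use concerns the scalar Neumann problem.

\subsection{Setting of the problem}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\Omega)$, and $\|\cdot\|_4$ and $\|\cdot\|_\Gamma$ for the norms of $L^4(\Omega)$ and $L^2(\Gamma)$. Let
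\begin{gather*}
H=\{u\in L^2(\Omega):\ \Div u=0,\ u\cdot n=0\text{ on }\Gamma\},\qquad V=H\cap H^1(\Omega),\\
X=L^\infty(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega)),
\end{gather*}
and, for $u,\phi\in H^1(\Omega)$,
$$
a(u,\phi)=(\D(u),\D(\phi))+\frac1\delta\int_\Gamma(u\cdot\tau)(\phi\cdot\tau)\,d\sigma,
\qquad \|u\|_a=a(u,u)^{\frac12}.
$$
Weak solutions have their usual meaning. A \emph{weak solution} of~\eqref{model} is a field $u\in X$ such that $\Div u=0$ and $u\cdot n=\delta^\alpha g$ for a.e.\ $t$, and such that for every $\phi\in V$
\begin{equation}\label{weak}
\frac{d}{dt}(u,\phi)+a(u,\phi)+\int_\Omega(u\cdot\nabla)u\cdot\phi\,dx=(f,\phi),
\qquad (u,\phi)|_{t=0}=(u_0,\phi).
\end{equation}
Here and below, such an equation means that $(u,\phi)$ agrees a.e.\ with an absolutely continuous function on $[0,T]$ that has the indicated derivative and initial value. The pressure is then recovered as a distribution by de Rham's theorem. We measure solutions by the energy
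$$
E(u)=\operatorname*{ess\,sup}_{0<t<T}\|u\|^2+\int_0^T\Big(\|\D(u)\|^2+\frac1\delta\|u\cdot\tau\|_\Gamma^2\Big)\,dt.
$$

\subsection{Main results}
The first result contains the main theorem of Berselli and Romito \cite[Theorem~1.1]{BR}.

\begin{theorem}\label{thex}
Let $f\in L^2((0,T)\times\Omega)$ and $u_0\in L^2(\Omega)$ with $\Div u_0=0$. Problem~\eqref{model} has a weak solution $u\in X$ if and only if
\begin{equation}\label{flux}
g\in L^\infty(0,T;H^{-\frac12}(\Gamma))\cap L^2(0,T;H^{\frac12}(\Gamma)),
\qquad\int_\Gamma g\,d\sigma=0\ \text{ for a.e. }t,
\end{equation}
and the weak solution is unique.

In particular, there is a unique weak solution for every $g\in H^{\frac12+\ep}(0,T;H^{\frac12}(\Gamma))$, $\ep>0$, with zero mean on $\Gamma$. For such $g$ we have $u\in C([0,T];L^2(\Omega))$, and $u(0)=u_0$ holds in $L^2(\Omega)$ under the necessary condition $u_0\cdot n=\delta^\alpha g(0)$.
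\end{theorem}

The estimate behind this theorem also controls the limit $\delta\to0$. Let $\ud$ be the weak solution of~\eqref{model}, and let $V_0=V\cap H^1_0(\Omega)$. Let $v$ be the \emph{no-slip solution} with the same $f$ and $u_0$, that is, the field $v\in L^\infty(0,T;H)\cap L^2(0,T;V_0)$ that satisfies~\eqref{weak} for all $\phi\in V_0$.

\begin{theorem}\label{thlim}
Let $\alpha\ge1$, $f\in L^2((0,T)\times\Omega)$ and $u_0\in H^1(\Omega)$ with $\Div u_0=0$, and let $g$ satisfy~\eqref{flux}. Then, as $\delta\to0$,
$$
E(\ud-v)=\mathcal O(\delta^{\frac23}),
$$
and $\ud\to v$ in $X$. If $u_0=0$ on $\Gamma$, then $E(\ud-v)=\mathcal O(\delta)$.
\end{theorem}

The rate $\delta^{\frac23}$ is that of \cite[Theorem~1.2]{BR}. The proof given there uses $v\in L^2(0,T;H^2(\Omega))$, which is available when $u_0$ vanishes on $\Gamma$, and in that case we obtain the rate $\delta$. For the same limit with $g=0$, see Kelliher~\cite[\S9]{Kel} and Amrouche, Escobedo and Ghosh~\cite{AEG}.

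\section{Existence and uniqueness of weak solutions}\label{secex}
This section contains the whole proof of Theorem~\ref{thex}. Constants denoted by $C$ depend only on $\Omega$ and $\max\{1,\delta\}$.

\subsection{Function spaces}
The space $V$ is dense in $H$, and $H$ is the orthogonal complement of $\nabla H^1(\Omega)$ in $L^2(\Omega)$, see \cite[Ch.~I, Theorem~1.4]{Tem}. We call $P$ the orthogonal projection onto $H$. We use the inequalities of Lady\v{z}enskaya and Korn,
\begin{equation}\label{LK}
\|u\|_4^2\le C\|u\|\,\|u\|_{H^1},\qquad
\|u\|_{H^1}\le C\big(\|\D(u)\|+\|u\|_\Gamma\big)\qquad\forall\,u\in H^1(\Omega).
\end{equation}
(The latter follows from Korn's second inequality~\cite{Nit} by the usual compactness argument, because a rigid motion that vanishes on $\Gamma$ is zero.) The first gives $X\subset L^4(0,T;L^4(\Omega))$. The second gives $\|\phi\|_{H^1}\le C\|\phi\|_a$ for $\phi\in V$. We take $a$ as the scalar product of $V$ and denote the norm of $V'$ by $\|\cdot\|_*$.

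Since $V$ is compactly embedded in $H$, the spectral theorem provides an orthonormal basis $(\phi_j)\subset V$ of $H$ and numbers $0<\lambda_j\uparrow\infty$ such that $a(\phi_j,\cdot)=\lambda_j(\phi_j,\cdot)$ on $V$. The projections $P_m\phi=\sum_{j\le m}(\phi,\phi_j)\phi_j$ are orthogonal in both $H$ and $V$, converge strongly to the identity in both, and satisfy
\begin{equation}\label{tail}
\|\phi-P_m\phi\|^2\le\lambda_{m+1}^{-1}\|\phi\|_a^2\qquad\forall\,\phi\in V.
\end{equation}

\subsubsection{The rotational form}
Put $\curl u=\partial_1u_2-\partial_2u_1$ and $u^\perp=(-u_2,u_1)$, and define on $H^1(\Omega)$ the trilinear form
$$
b(u,w,\phi)=\int_\Omega(\curl u)\,w^\perp\cdot\phi\,dx.
$$
By H\"older's inequality, and because $w^\perp\cdot w=0$ at each point,
\begin{equation}\label{b}
|b(u,w,\phi)|\le\sqrt2\,\|\nabla u\|\,\|w\|_4\|\phi\|_4,\qquad b(u,w,w)=0.
\end{equation}
No boundary condition on $u$ is needed here. For $u\in H^1(\Omega)$ we have the identity $(u\cdot\nabla)u=(\curl u)\,u^\perp+\frac12\nabla|u|^2$, with $|u|^2\in W^{1,\frac43}(\Omega)$. The gradient integrates to zero against any $\phi\in V\subset L^4(\Omega)$, so
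\begin{equation}\label{lamb}
\int_\Omega(u\cdot\nabla)u\cdot\phi\,dx=b(u,u,\phi)\qquad\forall\,u\in H^1(\Omega),\ \phi\in V.
\end{equation}

\subsection{The linear stationary problem}
The field that carries the flux is a potential flow. It is not required to satisfy the friction law.

\begin{lemma}\label{lift}
There is a linear map $L$, defined on the functions $\gamma\in H^{\frac12}(\Gamma)$ with zero mean, such that $h=L\gamma$ satisfies
\begin{gather*}
\Div h=0,\qquad h\cdot n=\gamma,\qquad
\|h\|\le C\|\gamma\|_{H^{-1/2}(\Gamma)},\qquad
\|h\|_{H^1}\le C\|\gamma\|_{H^{1/2}(\Gamma)},
\end{gather*}
and
\begin{equation}\label{cancel}
(h,\phi)=0\quad\forall\,\phi\in H,\qquad b(h,\cdot,\cdot)=0.
\end{equation}
\end{lemma}

\begin{proof}
By the Lax--Milgram lemma there is a unique $\theta\in H^1(\Omega)$ with zero mean such that $(\nabla\theta,\nabla\zeta)=\int_\Gamma\gamma\zeta\,d\sigma$ for all $\zeta\in H^1(\Omega)$. Thus $\Delta\theta=0$ and $\partial_n\theta=\gamma$. Set $h=\nabla\theta$. The choice $\zeta=\theta$ gives the first bound. The second is the estimate $\|\theta\|_{H^2}\le C\|\gamma\|_{H^{1/2}(\Gamma)}$ for the Neumann problem in a $C^{1,1}$ domain \cite[Ch.~I, Theorem~1.10]{GR}. Finally, \eqref{cancel} holds because $h$ is a gradient.
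\end{proof}

\subsection{The non-linear problem}
We look for $u$ as a perturbation of a known field. Call $z\in X$ an \emph{approximate solution}, with defect $R\in L^2(0,T;V')$ and initial value $z_0\in L^2(\Omega)$, if $\Div z=0$, $z\cdot n=\delta^\alpha g$ and, for every $\phi\in V$,
$$
\frac{d}{dt}(z,\phi)+a(z,\phi)+b(z,z,\phi)=(f,\phi)-\langle R,\phi\rangle,
\qquad(z,\phi)|_{t=0}=(z_0,\phi).
$$
Subtract this from~\eqref{weak} and use~\eqref{lamb}. We find that $u=z+w$ is a weak solution if and only if $w\in L^\infty(0,T;H)\cap L^2(0,T;V)$ and, for every $\phi\in V$,
\begin{equation}\label{weq}
\frac{d}{dt}(w,\phi)=\langle F(w),\phi\rangle,\qquad(w,\phi)|_{t=0}=(w_0,\phi),
\end{equation}
where $w_0=P(u_0-z_0)$ and
$$
\langle F(w),\phi\rangle=\langle R,\phi\rangle-a(w,\phi)-b(w,z,\phi)-b(w+z,w,\phi).
$$

\begin{proposition}\label{prop}
Let $z\in X$, $R\in L^2(0,T;V')$ and $w_0\in H$. Then~\eqref{weq} has a solution $w\in L^\infty(0,T;H)\cap L^2(0,T;V)$. Every solution in this class belongs to $C([0,T];H)$ and satisfies
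\begin{equation}\label{est}
E(w)\le C\Big(\|w_0\|^2+\int_0^T\|R\|_*^2\,dt\Big)\exp\Big(C\int_0^T\|z\|_4^4\,dt\Big).
\end{equation}
\end{proposition}

\begin{proof}
We need two bounds on $F$. By~\eqref{b}, for $w,\phi\in V$,
\begin{equation}\label{Fbound}
\begin{split}
|\langle F(w),\phi\rangle|\le{}&\big(\|R\|_*+\|w\|_a\big)\|\phi\|_a\\
&+C\big(\|\nabla w\|+\|\nabla z\|\big)\big(\|w\|_4+\|z\|_4\big)\|\phi\|_4.
\end{split}
\end{equation}
When $w$ ranges over a bounded subset of $X$, the coefficient of $\|\phi\|_a$ is bounded in $L^2(0,T)$, and that of $\|\phi\|_4$ in $L^{\frac43}(0,T)$. For $\phi=w$ the last term of $F$ vanishes, while
$|b(w,z,w)|\le C\|z\|_4\|w\|^{\frac12}\|w\|_a^{\frac32}$ by~\eqref{LK} and~\eqref{b}. Young's inequality then gives
\begin{equation}\label{coerc}
2\langle F(w),w\rangle\le-\|w\|_a^2+2\|R\|_*^2+C\|z\|_4^4\|w\|^2.
\end{equation}

\emph{The estimate.} Let $w$ be a solution. Multiply~\eqref{weq} for $\phi=\phi_j$ by $2(w,\phi_j)$, sum over $j\le m$ and integrate, to get
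$$
\|P_mw(t)\|^2=\|P_mw_0\|^2+2\int_0^t\langle F(w),P_mw\rangle\,ds,\qquad0\le t\le T.
$$
The fields $P_mw$ are bounded in $L^\infty(0,T;H)$, and they tend to $w$ in $L^2(0,T;V)$ by dominated convergence. By~\eqref{LK} they also tend to $w$ in $L^4(0,T;L^4(\Omega))$. Hence, by~\eqref{Fbound}, the right-hand side converges uniformly in $t$. Since $\|P_mw-P_kw\|^2=\|P_mw\|^2-\|P_kw\|^2$ for $m>k$, the sequence $P_mw$ converges in $C([0,T];H)$. So $w$ belongs to this space, $w(0)=w_0$, and
\begin{equation}\label{energy}
\|w(t)\|^2=\|w(0)\|^2+2\int_0^t\langle F(w),w\rangle\,ds.
\end{equation}
Now~\eqref{coerc} and Gronwall's lemma give~\eqref{est}.

\emph{Existence.} We seek $w_m(t)$ in the span of $\phi_1,\dots,\phi_m$ satisfying~\eqref{weq} for $\phi=\phi_1,\dots,\phi_m$. This is a system of ordinary differential equations whose right-hand side is a quadratic polynomial with coefficients in $L^2(0,T)$, so it has a local absolutely continuous solution. That solution satisfies~\eqref{energy}, and hence the bound~\eqref{est}, on its interval of existence. It is therefore global, and $(w_m)$ is bounded in $L^\infty(0,T;H)\cap L^2(0,T;V)$.

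For fixed $j$ and $m\ge j$, the derivatives of $(w_m,\phi_j)$ are bounded in $L^{\frac43}(0,T)$ by~\eqref{Fbound}, so these functions are equicontinuous. Along a diagonal subsequence, $w_m$ converges to some $w$ weakly in $L^2(0,T;V)$ and weakly-$*$ in $L^\infty(0,T;H)$, and each $(w_m,\phi_j)$ converges uniformly. Then $w_m\to w$ strongly in $L^2(0,T;H)$ by~\eqref{tail}, and so in $L^2(0,T;L^4(\Omega))$ by~\eqref{LK}.

We can now pass to the limit in $\int_0^t\langle F(w_m),\phi_j\rangle\,ds$. The terms linear in $w_m$ are continuous on $L^2(0,T;V)$. The quadratic term is the scalar product in $L^2((0,t)\times\Omega)$ of $\curl w_m$, which converges weakly, with $w_m^\perp\cdot\phi_j$, which converges strongly. Thus, for a.e.\ $t$,
$$
(w(t),\phi)=(w_0,\phi)+\int_0^t\langle F(w),\phi\rangle\,ds
$$
holds for all $\phi=\phi_j$. By~\eqref{Fbound} and density it holds for all $\phi\in V$.
\end{proof}

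\begin{proof}[Proof of Theorem~\ref{thex}]
Assume~\eqref{flux} and set $h(t)=\delta^\alpha Lg(t)$. Then $h\in X$ by Lemma~\ref{lift}. By~\eqref{cancel}, both $(h,\phi)$ and $b(h,h,\phi)$ vanish for every $\phi\in V$. So $h$ is an approximate solution with initial value $0$ and defect
$$
\langle R,\phi\rangle=(f,\phi)-a(h,\phi),\qquad\|R\|_*\le C\|f\|+\|h\|_a\in L^2(0,T).
$$
Proposition~\ref{prop} with $z=h$ gives a weak solution $u=h+w$.

A weak solution $u$ is itself an approximate solution, with defect $0$ and initial value $u_0$. If $\tilde u$ is another weak solution, then~\eqref{est} with $z=u$ gives $E(\tilde u-u)=0$. This proves uniqueness.

Conversely, the normal trace of a divergence-free field $u\in H^1(\Omega)$ has zero mean, and satisfies $\|u\cdot n\|_{H^{-1/2}(\Gamma)}\le C\|u\|$ by Green's formula. Since $n$ is Lipschitz, we also have $\|u\cdot n\|_{H^{1/2}(\Gamma)}\le C\|u\|_{H^1}$. So~\eqref{flux} is necessary.

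Finally, $H^{\frac12+\ep}(0,T;H^{\frac12}(\Gamma))\subset C([0,T];H^{\frac12}(\Gamma))$. A flux in this space with zero mean therefore satisfies~\eqref{flux}, and $h$ is continuous in time. Hence $u\in C([0,T];L^2(\Omega))$ and $u(0)=h(0)+Pu_0$. If $u_0\cdot n=\delta^\alpha g(0)$, then $u_0-h(0)$ lies in $H$, so it equals $Pu_0$ by~\eqref{cancel}, and $u(0)=u_0$.
\end{proof}

\begin{remark}
The roughness of $g$ in time has been moved to the pressure, which contains the term $-\partial_t\theta$, where $h=\nabla\theta$. The component $Pu=w$ is continuous in time for every flux satisfying~\eqref{flux}.
\end{remark}

\section{The proof of Theorem~\ref{thlim}}
We apply~\eqref{est} once more, this time taking for $z$ a no-slip solution plus the potential flow. From now on $0<\delta\le1$, and $K$ denotes constants that depend only on $\Omega$, $T$, $f$, $g$ and $u_0$. We use three classical facts, none of which involves the slip condition.

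\begin{itemize}
\item[(a)] $\|u\|_\Gamma^2\le C\|u\|\,\|u\|_{H^1}$ for $u\in H^1(\Omega)$, see \cite[Theorem~1.5.1.10]{Gri}.

\item[(b)] If $y\in V_0$ and $k\in L^2(\Omega)$ satisfy $(\nabla y,\nabla\phi)=(k,\phi)$ for all $\phi\in V_0$, then $\|y\|_{H^2}\le C\|k\|$ and $-\Delta y+\nabla q=k$ for some $q\in H^1(\Omega)$. See~\cite{AG} for $C^{1,1}$ domains.

\item[(c)] Let $y_0\in V_0$ with $\|y_0\|\le\|u_0\|$. The no-slip solution $y$ with force $f$ and initial value $y_0$ is strong, that is, $\partial_ty$, $\nabla^2y$ and the pressure gradient lie in $L^2((0,T)\times\Omega)$. Moreover
\begin{gather*}
\|y\|_X\le K,\qquad\|y-v\|_X\le K\|y_0-Pu_0\|,\\
\|y\|_{L^\infty(0,T;H^1)}+\|y\|_{L^2(0,T;H^2)}\le K(1+\|\nabla y_0\|).
\end{gather*}
\end{itemize}
The bounds in (c) are the standard energy, stability and enstrophy estimates in two dimensions. See the proofs of \cite[Ch.~III, Theorems~3.1, 3.2 and 3.10]{Tem}, where the smoothness of $\Gamma$ is needed only for (b). The last bound is linear in $\|\nabla y_0\|$ because it comes from Gronwall's lemma applied to
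$$
\frac{d}{dt}\|\nabla y\|^2+\frac1C\|y\|_{H^2}^2\le C\|f\|^2+C\big(\|y\|^2\|\nabla y\|^2\big)\|\nabla y\|^2,
$$
and the factor in parentheses has integral at most $K$.

\subsection{Comparison with a strong no-slip solution}
\begin{lemma}\label{compare}
Let $y_0\in V_0$ with $\|y_0\|\le\|u_0\|$, and put $N=1+\|\nabla y_0\|$. Then
$$
E(\ud-v)\le K\big(\|y_0-Pu_0\|^2+\delta N+\delta^2N^2\big).
$$
\end{lemma}

\begin{proof}
Let $y$ be as in (c) and let $h=\delta^\alpha Lg$. Since $\alpha\ge1$, Lemma~\ref{lift} gives $\|h\|_X\le K\delta$, and so $E(h)\le C\delta^{-1}\|h\|_X^2\le K\delta$.

Multiply the equation for $y$ by $\phi\in V$ and integrate by parts. Using~\eqref{cancel} and $y|_\Gamma=0$, we see that $z=y+h$ is an approximate solution with initial value $y_0$ and defect
$$
\langle R,\phi\rangle=-\int_\Gamma(n\cdot\D(y)\cdot\tau)(\phi\cdot\tau)\,d\sigma-a(h,\phi)-b(y,h,\phi).
$$
As in~\cite{BR}, the boundary integral is controlled by the friction, through $\|\phi\cdot\tau\|_\Gamma^2\le\delta\|\phi\|_a^2$. Together with (a) and~\eqref{b}, this gives
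$$
\|R\|_*^2\le C\big(\delta\|y\|_{H^1}\|y\|_{H^2}+\|h\|_a^2+\|y\|_{H^1}^2\|h\|_{H^1}^2\big).
$$
By (c) and the Cauchy--Schwarz inequality, $\int_0^T\|R\|_*^2\,dt\le K(\delta N+\delta^2N^2)$. Since $\|z\|_X\le K$, estimate~\eqref{est} gives the asserted bound for $E(\ud-z)$. It remains to write $\ud-v=(\ud-z)+h+(y-v)$. We have $E(h)\le K\delta$, and $E(y-v)\le K\|y_0-Pu_0\|^2$ by (c), because $y-v$ vanishes on $\Gamma$.
\end{proof}

If $u_0=0$ on $\Gamma$, the choice $y_0=u_0$ gives $E(\ud-v)\le K\delta$.

\subsection{Initial data that do not vanish on the boundary}
In general we only know that $U=Pu_0=u_0-L(u_0\cdot n)$ belongs to $V$, and we approximate it by elements of $V_0$.

\begin{lemma}\label{approx}
For $U\in V$ and $0<\eta\le1$ there is $y_0\in V_0$ with $\|y_0\|\le\|U\|$ and
$$
\|y_0-U\|^2+\eta^2\|\nabla y_0\|^2\le C\eta\|U\|_{H^1}^2.
$$
\end{lemma}

\begin{proof}
Let $y_0\in V_0$ solve $(y_0,\phi)+\eta^2(\nabla y_0,\nabla\phi)=(U,\phi)$ for all $\phi\in V_0$. The choice $\phi=y_0$ gives $\|y_0\|\le\|U\|$. Denote by $Y^2$ the quantity to be estimated. Then $\|\nabla y_0\|\le\eta^{-1}Y$, and $\|y_0\|_{H^2}\le C\eta^{-2}Y$ by (b). Hence $\|\nabla y_0\|_\Gamma\le C\eta^{-\frac32}Y$ by (a). Again by (b), $y_0-U-\eta^2\Delta y_0$ is a gradient, so it is orthogonal to $y_0-U\in V$. Integrating by parts, we obtain
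$$
Y^2=\eta^2(\nabla y_0,\nabla U)-\eta^2\int_\Gamma\partial_ny_0\cdot U\,d\sigma
\le C(\eta+\eta^{\frac12})\,Y\|U\|_{H^1},
$$
and the claim follows.
\end{proof}

With this $y_0$ we have $N\le K\eta^{-\frac12}$, and Lemma~\ref{compare} yields
$$
E(\ud-v)\le K\big(\eta+\delta\eta^{-\frac12}+\delta^2\eta^{-1}\big).
$$
The choice $\eta=\delta^{\frac23}$ gives $E(\ud-v)\le K\delta^{\frac23}$. Finally, Korn's inequality in~\eqref{LK} gives $\|\ud-v\|_{H^1}\le C(\|\ud-v\|_a+\delta\|g\|_\Gamma)$, so $\ud\to v$ in $X$. This completes the proof of Theorem~\ref{thlim}.

\begin{remark}
In \cite[\S3]{BR} the solution $\ud$ starts from $u_0$ plus a correction of size $\mathcal O(\delta^{\frac12})$ in $L^2(\Omega)$. Such a correction changes only $w_0$ in~\eqref{est} and adds $\mathcal O(\delta)$ to the bound of Lemma~\ref{compare}. Both rates in Theorem~\ref{thlim} therefore hold for that choice as well.
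\end{remark}

\end{document}
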